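\documentclass[english]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[english]{babel}
\usepackage[citecolor=blue,colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dual}[2]{\langle #1, #2\rangle}

\begin{document}

\title{Global solutions to a quadratic stochastic reaction-diffusion system
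in dimension two: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Leocata and Vovelle \cite{LV24} on
global regular solutions to the stochastic four-species reaction-diffusion
system in dimension $d\leq 2$. The equation for the total concentration is
integrated in time, as in \cite{Pie10,Pie11}, and estimated path by path. The
resulting $L^2$-estimate improves to one with a singular weight in time, which
the Duhamel formula turns into an $L^\infty$-bound. No entropy, backward SPDE or
De Giorgi iteration is used. The argument also removes the smallness assumption
on the noise and bounds all the moments of the supremum.
\end{abstract}

\tableofcontents
\bigskip

\section{Introduction}\label{sec:intro}

\subsection{The stochastic four-species system}\label{subsec:system}

Four chemical species diffuse on the torus $\T^d=\R^d/\Z^d$, $d\in\{1,2\}$, and
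react according to
\[
A_1+A_3\rightleftharpoons A_2+A_4 .
\]
In the model of \cite{LV24}, which retains the random fluctuations of the
reaction, the vector of concentrations $a=(a_i)_{1\leq i\leq 4}$ solves
\begin{equation}\label{SS}
da_i-\kappa_i\Delta a_i\,dt=f_i(a)\,dt+\sigma_i^\alpha(a)\,dB_\alpha(t),
\qquad a_i(0)=a_{i0}\geq 0,
\end{equation}
with
\begin{equation}\label{deff}
f_i(a)=(-1)^i(a_1a_3-a_2a_4).
\end{equation}
Here $B_1,\dots,B_{d_W}$ are independent real Wiener processes on a stochastic
basis $(\Omega,\F,\PP,(\F_t))$ with the usual conditions, and the index $\alpha$
is summed in stochastic integrals. The $\kappa_i$ are constants such that
\begin{equation}\label{kappa}
0<\underline{\kappa}:=\min_i\kappa_i\leq\overline{\kappa}:=\max_i\kappa_i .
\end{equation}
The functions $\sigma_i^\alpha\colon\R^4\to\R$ are smooth, and there is $\nu>0$
such that, for all $a\in\R_+^4$ and all $i$,
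\begin{equation}\label{sigma}
a_i=0\Rightarrow\sigma_i^\alpha(a)=0\ \text{ for all }\alpha,\qquad
\sum_\alpha|\sigma_i^\alpha(a)|^2\leq\nu(a_1a_3+a_2a_4).
\end{equation}

We write $Q_T=\T^d\times(0,T)$ and, for $a\in\R^4$, $|a|=\max_i|a_i|$. The norm
of $|u|$ in $L^p(\T^d)$ is $\|u\|_p$, and $\dual{\cdot}{\cdot}$ is the scalar
product of $L^2(\T^d)$.

\begin{remark}[Structure of the non-linearities]\label{rk:structure}
Apart from smoothness, only three consequences of \eqref{deff} and \eqref{sigma}
will be used: for $a\in\R_+^4$,
\begin{gather}
a_i=0\Rightarrow f_i(a)\geq 0\ \text{ and }\ \sigma_i^\alpha(a)=0,\label{P}\\
\sum_i f_i(a)=0,\label{M}\\
|f_i(a)|\leq|a|^2,\qquad\sum_\alpha|\sigma_i^\alpha(a)|^2\leq 2\nu|a|^2.\label{G}
\end{gather}
The number of species only affects the constants.
\end{remark}

\subsection{Weak and regular solutions}\label{subsec:solution}

Fix $a_0=(a_{i0})\in C^\infty(\T^d;\R_+^4)$. The two notions below are those of
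\cite{LV24}, in the case of an infinite lifetime.

\begin{definition}[Global weak solution]\label{def:weak}
A predictable process $(a(t))_{t\geq0}$ in $L^2(\T^d;\R^4)$ is a global weak
solution to \eqref{SS} when the following holds for each $i$.
\begin{enumerate}
\item Almost surely, $a_i(t)\geq0$ for all $t$.
\item For every $T>0$, the functions $f_i(a)$ and $\sigma_i^\alpha(a)$ are in
$L^2(\Omega\times Q_T)$, and
\[
a_i\in L^2(\Omega\times[0,T];H^1(\T^d))\cap L^2(\Omega;C([0,T];L^2(\T^d))).
\]
\item For every $\varphi\in H^1(\T^d)$, almost surely, for all $t\geq 0$,
\[
\dual{a_i(t)-a_{i0}}{\varphi}
=\int_0^t\big(\dual{f_i(a)}{\varphi}-\kappa_i\dual{\nabla a_i}{\nabla\varphi}\big)ds
+\int_0^t\dual{\sigma_i^\alpha(a)}{\varphi}\,dB_\alpha(s).
\]
\end{enumerate}
\end{definition}

Let $X^{m,p}_T$ be the Banach space of adapted processes in
$L^p(\Omega;C([0,T];C^m(\T^d;\R^4)))$.

\begin{definition}[Global regular solution]\label{def:regular}
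Let $a$ be a global weak solution and $\tau_n=\inf\{t\geq0;\|a(t)\|_\infty>n\}$.
We call $a$ regular if $a(\cdot\wedge\tau_n)\in X^{m,p}_T$ for all $n,m\in\N$,
$p\in[1,\infty)$ and $T>0$.
\end{definition}

In \cite{LV24} this condition is written with the spaces $W^{m,p}$ and the
Euclidean norm of $\R^4$. Since $n$, $m$ and the exponents are arbitrarily
large, the two formulations are equivalent by Sobolev's embedding.

\paragraph{The truncated system.} Choose $\chi\in C_c^\infty(\R^4;[0,1])$ equal
to $1$ on $\{|a|\leq1\}$. For an integer $n>\|a_0\|_\infty$, the truncated system
of level $n$ is \eqref{SS} with the non-linearities
\begin{equation}\label{trunc}
f^n(a)=\chi(a/n)f(a),\qquad\sigma^{\alpha,n}(a)=\chi(a/n)\sigma^\alpha(a).
\end{equation}
They still satisfy \eqref{P}, \eqref{M} and \eqref{G}. A Picard iteration
(Proposition~\ref{prop:trunc}) provides a non-negative solution $a^{[n]}$ to this
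system, which belongs to all the spaces $X^{m,p}_T$. The problem is to bound
$a^{[n]}$ independently of $n$.

\subsection{Main result}\label{subsec:main}

\begin{theorem}[Global solutions]\label{th:main}
Let $d\in\{1,2\}$, and assume \eqref{kappa} and \eqref{sigma}, with any value of
$\nu$. For every $a_0\in C^\infty(\T^d;\R_+^4)$, the system \eqref{SS} has a
global regular solution $a$. It is unique among global weak solutions, and
\begin{equation}\label{moments}
\E\big[\|a\|_{L^\infty(Q_T)}^p\big]<+\infty
\qquad\text{for all }T>0,\ p\in[1,\infty).
\end{equation}
\end{theorem}

Existence and uniqueness of a global regular solution is the main theorem of
Leocata and Vovelle \cite[Theorem~1.1]{LV24}, where $\nu$ is required to be
small. Their proof, the only earlier one that we know of, has three parts: an
entropy estimate, an $L^2\ln(L^2)$-estimate by duality with a backward SPDE, and
a stochastic De Giorgi iteration. It controls the expectation of an iterated
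logarithm of the supremum. None of these parts is used here.
\medskip

Without noise, the case $d\leq2$ was treated by Goudon and Vasseur \cite{GV10}
with De Giorgi's method. Other proofs are due to Ca\~nizo, Desvillettes and
Fellner \cite{CDF14}, through an $L^{2+\eps}$-estimate, to Tang \cite{Tan18},
through the entropy and a Gagliardo-Nirenberg inequality, and to Pierre, Suzuki
and Yamada \cite{PSY19}, who need no entropy. All dimensions are covered in
\cite{Sou18,CGV19,FMT20}. Recently, Bouton, Desvillettes and Dietert
\cite{BDD26} gave a short proof for $d\leq3$, based on the entropy, the
comparison principle and an interpolation inequality.
\medskip

For stochastic systems, Agresti and Veraar develop a general local theory in
\cite{AV23} and obtain global solutions to weakly dissipative systems in
\cite{AV24}. Agresti, Kniely and Tang \cite{AKT26} obtain global solutions by
means of a suitable transport noise. Milesis and Salins \cite{MS26} allow
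multiplicative noise of linear growth and, as we do, bound the moments of the
supremum uniformly in the truncation. They assume a triangular control of mass,
and point out that their method does not cover the reaction \eqref{deff}.
\medskip

Our starting point is the $L^2(Q_T)$-estimate of Pierre and Schmitt \cite{PS97}
(see also \cite{DFPV07}). It has a known direct proof, in which the equation for
$\sum_ia_i$ is integrated in time and multiplied by $\sum_i\kappa_ia_i$, see
Pierre \cite{Pie10,Pie11}. We make two observations on this computation. First,
once the equation is integrated, the noise is merely a continuous source term.
The computation can thus be done path by path, and Gronwall's lemma closes the
estimate for every $\nu$. Second, averaging over the initial time bounds
\[
\int_0^t(t-s)^{-\eps}\|a(s)\|_2^2\,ds
\]
for an explicit $\eps>0$. This self-improvement is in the spirit of Widman's
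hole-filling \cite{Wid71}. It plays the role of the $L^{2+\eps}$-estimate of
\cite{CDF14}, but does not require maximal $L^p$-regularity. One application of
the Duhamel formula then bounds the supremum.
\medskip

Section~\ref{subsec:linear} recalls some standard facts on the linear equation.
The weighted $L^2$-estimate, Theorem~\ref{th:L2}, is proved in
Section~\ref{sec:L2}. The $L^\infty$-estimate, Theorem~\ref{th:Linfty}, and then
Theorem~\ref{th:main}, are proved in Section~\ref{sec:Linfty}. The routine theory
of the truncated system is given in full in Appendix~\ref{sec:app}.

\subsection{The linear stochastic heat equation}\label{subsec:linear}

From now on $T>0$ is arbitrary. The letter $C$ denotes constants that may depend
on $T$, $\nu$, $d_W$, the $\kappa_i$ and the exponents $m,p$. Outside the
appendix, they depend neither on $n$ nor on $a_0$.

Let $S(t)u=(e^{t\kappa_i\Delta}u_i)_{1\leq i\leq4}$. The kernel of
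$e^{t\kappa_i\Delta}$ on $\T^d$ is non-negative, has integral $1$, and is bounded
by $(1+(4\pi\kappa_it)^{-1/2})^d$. Because $d\leq2$, this is at most $C/t$ for
$t\leq T$. Hence, for $0<t\leq T$ and $1\leq p\leq q\leq\infty$,
\begin{equation}\label{heat}
\|S(t)u\|_\infty\leq\|u\|_\infty,\qquad
\|S(t)u\|_q\leq Ct^{-(\frac1p-\frac1q)}\|u\|_p .
\end{equation}
The restriction on the dimension enters only through \eqref{heat}.

We use two textbook facts, see \cite{DPZ14}. The first is the
Burkholder-Davis-Gundy inequality: for $p\geq2$ and predictable processes
$g^\alpha$ in a separable Hilbert space $H$,
\begin{equation}\label{BDG}
\E\sup_{r\leq t}\Big\|\int_0^rg^\alpha\,dB_\alpha\Big\|_H^p
\leq C\,\E\Big(\int_0^t\sum_\alpha\|g^\alpha\|_H^2\,ds\Big)^{p/2}.
\end{equation}
The second is the Duhamel formula. Let $h,g^\alpha\in L^2(\Omega\times Q_T;\R^4)$
be predictable. A continuous adapted process $u$ in $L^2(\T^d;\R^4)$ satisfies
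$du_i=(\kappa_i\Delta u_i+h_i)dt+g_i^\alpha dB_\alpha$ against smooth test
functions if, and only if,
\begin{equation}\label{Duhamel}
u(t)=S(t)u(0)+\int_0^tS(t-s)h(s)\,ds+Z_g(t),\qquad
Z_g(t):=\int_0^tS(t-s)g^\alpha(s)\,dB_\alpha(s).
\end{equation}
The following bound on $Z_g$ is classical. We recall its proof by the
factorization method of Da Prato, Kwapie\'n and Zabczyk \cite{DPKZ87}.

\begin{lemma}[Stochastic convolution]\label{lem:conv}
Let $m\geq0$, $p>4$, and let $g^\alpha\in L^p(\Omega\times[0,T];C^m(\T^d;\R^4))$
be predictable. Then $Z_g$ has a version in $X^{m,p}_T$ and, for $t\leq T$,
\begin{equation}\label{conv}
\E\sup_{r\leq t}\|Z_g(r)\|_{C^m}^p
\leq C\sum_\alpha\E\int_0^t\|g^\alpha(s)\|_{C^m}^p\,ds .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:conv}]
Space derivatives commute with $S$, so we may take $m=0$. Fix
$\theta\in(\frac2p,\frac12)$. The stochastic Fubini theorem gives
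\cite[Theorem~5.10]{DPZ14}
\[
Z_g(r)=\frac{\sin\pi\theta}{\pi}\int_0^r(r-s)^{\theta-1}S(r-s)Y(s)\,ds,\qquad
Y(s)=\int_0^s(s-s')^{-\theta}S(s-s')g^\alpha(s')\,dB_\alpha(s').
\]
Since $\theta>2/p$, the function $s\mapsto s^{\theta-1-1/p}$ is in
$L^{p/(p-1)}(0,T)$. By \eqref{heat} and H\"older's inequality,
$\sup_{r\leq t}\|Z_g(r)\|_\infty\leq C\|Y\|_{L^p(Q_t)}$. Approximating $Y$ by
continuous functions shows also that $Z_g$ is continuous on $\overline{Q}_T$.
Next, \eqref{BDG} with $H=\R$, applied at each $(x,s)$, gives
\[
\E\|Y\|_{L^p(Q_t)}^p\leq C\,\E\int_0^t
\Big(\int_0^s(s-s')^{-2\theta}\sum_\alpha\|g^\alpha(s')\|_\infty^2\,ds'\Big)^{p/2}ds .
\]
Since $2\theta<1$, Young's convolution inequality yields \eqref{conv}.
\end{proof}

\section{A weighted \texorpdfstring{$L^2$}{L2}-estimate by integration in time}
\label{sec:L2}

Set
\begin{equation}\label{defeps}
\Lambda=(\overline{\kappa}/\underline{\kappa})^2\geq1,\qquad
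\eps=\frac{1}{4\Lambda}\leq\frac14 .
\end{equation}

\begin{theorem}[Weighted $L^2$-estimate]\label{th:L2}
Let $a=a^{[n]}$ be the solution to the truncated system, and let
\begin{equation}\label{defJ}
J=\sup_{t\leq T}\int_0^t(t-s)^{-\eps}\|a(s)\|_2^2\,ds .
\end{equation}
Then $\E[J^p]\leq C\|a_0\|_2^{2p}$ for every $p\in[1,\infty)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:L2}]
Let $z=\sum_ia_i$ and $w=\sum_i\kappa_ia_i$. The $a_i$ are non-negative, so
\begin{equation}\label{zw}
|a|\leq z\leq4|a|,\qquad\underline{\kappa}z\leq w\leq\overline{\kappa}z .
\end{equation}
When the four equations are added, the reaction terms cancel by \eqref{M}.
Almost surely, for all $t$, we have in $L^2(\T^d)$
\begin{equation}\label{mass}
z(t)-\Delta\int_0^tw(s)\,ds=M(t),\qquad
M(t):=z(0)+\int_0^t\sum_i\sigma_i^{\alpha,n}(a)\,dB_\alpha .
\end{equation}
We write $M_t^*=\sup_{s\leq t}\|M(s)\|_2$. In the first two steps, the path is
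fixed.

\paragraph{Step 1. Estimate from an arbitrary initial time.}
Let $0\leq s<t\leq T$ and $W(r)=\int_s^rw(r')\,dr'$. By \eqref{mass},
\[
z(r)-\Delta W(r)=z(s)+M(r)-M(s),\qquad s\leq r\leq t .
\]
Multiply by $w(r)=\partial_rW(r)$ and integrate over $\T^d\times(s,t)$:
\[
\int_s^t\dual{z(r)}{w(r)}\,dr+\frac12\|\nabla W(t)\|_2^2
=\int_s^t\dual{z(s)+M(r)-M(s)}{w(r)}\,dr .
\]
We drop the gradient term. By \eqref{zw} and the Cauchy-Schwarz inequality,
\begin{equation}\label{key}
\int_s^t\|z(r)\|_2^2\,dr\leq\Lambda\int_s^t\|z(s)+M(r)-M(s)\|_2^2\,dr .
\end{equation}
For $s=0$, this reads
\begin{equation}\label{key0}
\int_0^t\|z(r)\|_2^2\,dr\leq\Lambda\int_0^t\|M(r)\|_2^2\,dr .
\end{equation}

\paragraph{Step 2. Average over the initial time.}
The integral $I(t)=\int_0^t(t-s)^{-\eps}\|z(s)\|_2^2\,ds$ is finite, because $z$
is continuous. From \eqref{key},
\[
\int_s^t\|z(r)\|_2^2\,dr\leq2\Lambda(t-s)\big(\|z(s)\|_2^2+4(M_t^*)^2\big).
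\]
Multiply by $\eps(t-s)^{-1-\eps}$ and integrate over $s\in(0,t)$. On the left we
use Fubini's theorem and $\int_0^r\eps(t-s)^{-1-\eps}ds=(t-r)^{-\eps}-t^{-\eps}$.
On the right we use $2\Lambda\eps=\frac12$. The result is
\[
I(t)-t^{-\eps}\int_0^t\|z(r)\|_2^2\,dr
\leq\frac12I(t)+\frac{2t^{1-\eps}}{1-\eps}(M_t^*)^2 .
\]
With \eqref{key0}, this gives $I(t)\leq8\Lambda t^{1-\eps}(M_t^*)^2$, and so
\begin{equation}\label{JM}
J\leq8\Lambda T^{1-\eps}(M_T^*)^2 .
\end{equation}

\paragraph{Step 3. Moments of the martingale.}
By \eqref{G}, $\sum_\alpha|\sum_i\sigma_i^{\alpha,n}(a)|^2\leq32\nu z^2$. We apply
\eqref{BDG} in $H=L^2(\T^d)$, then \eqref{key0} and H\"older's inequality:
\begin{align*}
\E\big[(M_t^*)^{2p}\big]
&\leq C\|a_0\|_2^{2p}+C\,\E\Big(\int_0^t\|z(r)\|_2^2\,dr\Big)^p\\
&\leq C\|a_0\|_2^{2p}+C\int_0^t\E\big[(M_r^*)^{2p}\big]\,dr .
\end{align*}
These moments are finite since $\sigma^{\alpha,n}$ is bounded. Gronwall's lemma
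gives $\E[(M_T^*)^{2p}]\leq C\|a_0\|_2^{2p}$, and we conclude by \eqref{JM}.
\end{proof}

\section{\texorpdfstring{$L^\infty$}{L-infinity}-estimate and global solutions}
\label{sec:Linfty}

\subsection{\texorpdfstring{$L^\infty$}{L-infinity}-estimate via the Duhamel formula}

\begin{theorem}[$L^\infty$-estimate]\label{th:Linfty}
Let $a=a^{[n]}$ be the solution to the truncated system. For every $p>4$,
\begin{equation}\label{Linfty}
\E\big[\|a\|_{L^\infty(Q_T)}^p\big]\leq C(1+\|a_0\|_\infty)^{2p/\eps}.
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:Linfty}]
Let $N_t=1+\sup_{r\leq t}\|a(r)\|_\infty$. We use \eqref{Duhamel} with $h=f^n(a)$
and $g^\alpha=\sigma^{\alpha,n}(a)$.

\paragraph{The reaction term.} For $s<r\leq t\leq T$, \eqref{G} and \eqref{heat}
give
\[
\|S(r-s)h(s)\|_\infty\leq\min\Big\{N_t^2,\ \frac{C}{r-s}\|a(s)\|_2^2\Big\}.
\]
Let $\delta=1/(2N_t)$. Where $r-s\leq\delta$, we use the first bound. Elsewhere
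we use the second one, together with
$(r-s)^{-1}\leq\delta^{\eps-1}(r-s)^{-\eps}$. With $J$ as in \eqref{defJ}, this
yields
\begin{equation}\label{reaction}
\int_0^r\|S(r-s)h(s)\|_\infty\,ds
\leq\delta N_t^2+C\delta^{\eps-1}J
\leq\frac12N_t+CN_t^{1-\eps}J
\leq\frac34N_t+CJ^{1/\eps},
\end{equation}
by Young's inequality. Insert \eqref{reaction} in \eqref{Duhamel}, take the
supremum over $r\leq t$, and absorb $\frac34N_t$:
\begin{equation}\label{pathwise}
N_t\leq4(1+\|a_0\|_\infty)+CJ^{1/\eps}+4\sup_{r\leq t}\|Z_g(r)\|_\infty .
\end{equation}

\paragraph{The noise term.} By \eqref{G}, $\|g^\alpha(s)\|_\infty\leq\sqrt{2\nu}\,N_s$.
We take the $p$-th moment of \eqref{pathwise} and apply Theorem~\ref{th:L2} and
Lemma~\ref{lem:conv} with $m=0$:
\[
\E[N_t^p]\leq C(1+\|a_0\|_\infty)^{2p/\eps}+C\int_0^t\E[N_s^p]\,ds .
\]
As $\E[N_T^p]$ is finite, Gronwall's lemma gives \eqref{Linfty}.
\end{proof}

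\begin{remark}[Role of the weight]
With $\eps=0$, the term $CN_t^{1-\eps}J$ in \eqref{reaction} could be absorbed
only for small $J$. This reflects the invariance of the space-time $L^2$-norm, in
dimension two, under the scaling $a\mapsto\lambda^2a(\lambda x,\lambda^2t)$ of
the deterministic system. Any $\eps>0$ is enough to make the term sublinear in
$N_t$.
\end{remark}

\subsection{Removal of the truncation}

\begin{proof}[Proof of Theorem~\ref{th:main}]
For $n>\|a_0\|_\infty$, let
\begin{equation}\label{hattau}
\hat\tau_n=\inf\{t\geq0;\ \|a^{[n]}(t)\|_\infty\geq n\}.
\end{equation}
If $n'\geq n$, then $a^{[n']}=a^{[n]}$ up to time $\hat\tau_n$ by
Lemma~\ref{lem:unique}. In particular, $(\hat\tau_n)$ is non-decreasing. By
\eqref{Linfty} and Markov's inequality, $\PP(\hat\tau_n\leq T)\to0$ for every $T$,
so $\hat\tau_n\to+\infty$ a.s. Setting $a(t)=a^{[n]}(t)$ for $t\leq\hat\tau_n$
therefore defines an adapted process on $\R_+$, continuous with values in each
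$C^m(\T^d;\R^4)$, which satisfies items 1 and 3 of Definition~\ref{def:weak}.

Fatou's lemma and \eqref{Linfty} give \eqref{moments}. In view of \eqref{G}, this
implies item 2, except for the bound on the gradient. For the latter, It\^o's
formula for $|a_i^{[n]}(x,t)|^2$, integrated in $x$, gives
\[
2\kappa_i\,\E\int_0^T\|\nabla a_i^{[n]}\|_2^2\,dt
\leq\|a_{i0}\|_2^2+2\,\E\iint_{Q_T}\big(|a^{[n]}|^3+\nu|a^{[n]}|^2\big)dx\,dt .
\]
The right-hand side is bounded in $n$ by \eqref{Linfty}, and Fatou's lemma applies
again. Thus $a$ is a global weak solution.

It is regular: if $n'>\max(n,\|a_0\|_\infty)$, then $\tau_n\leq\hat\tau_{n'}$, so
$a(\cdot\wedge\tau_n)=a^{[n']}(\cdot\wedge\tau_n)\in X^{m,p}_T$. Finally, by
Lemma~\ref{lem:unique}, any global weak solution agrees with $a$ up to each
$\hat\tau_n$, hence at all times.
\end{proof}

\appendix

\section{Regular solutions to the truncated system}\label{sec:app}

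The two statements of this appendix are of a standard kind, and are proved for
completeness. The regularity argument follows the scheme of Hofmanov\'a
\cite{Hof13} for scalar equations. Much more general results on local existence,
uniqueness and positivity are in \cite{AV23}. Constants may now depend on the
truncation levels and on $a_0$.

\begin{proposition}[Existence, regularity and positivity]\label{prop:trunc}
The truncated system of level $n$ has a global weak solution $a^{[n]}$, in
particular non-negative, which belongs to $X^{m,p}_T$ for all $m$, $p$ and $T$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:trunc}]
The functions $F=f^n$ and $G^\alpha=\sigma^{\alpha,n}$ are smooth and compactly
supported. Define $u^0(t)=a_0$ and
\[
u^{k+1}(t)=S(t)a_0+\int_0^tS(t-s)F(u^k(s))\,ds+Z_{G(u^k)}(t).
\]

\paragraph{Existence.} Let $p>4$. Since $F$ and $G^\alpha$ are Lipschitz
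continuous, \eqref{heat} and Lemma~\ref{lem:conv} show that
$\eta_k(t)=\E\sup_{r\leq t}\|u^{k+1}(r)-u^k(r)\|_\infty^p$ satisfies
$\eta_{k+1}(t)\leq C\int_0^t\eta_k(s)\,ds$. Thus
$\eta_k(T)\leq\eta_0(T)(CT)^k/k!$, and $(u^k)$ converges in every $X^{0,p}_T$. The
limit $a$ satisfies \eqref{Duhamel} with $h=F(a)$ and $g^\alpha=G^\alpha(a)$.

\paragraph{Regularity.} For $m\geq1$, the chain rule gives
\[
\|F(u)\|_{C^m}+\|G^\alpha(u)\|_{C^m}
\leq C\big(1+\|u\|_{C^{m-1}}^m+\|u\|_{C^m}\big).
\]
Suppose that $(u^k)$ is bounded in $X^{m-1,p}_T$ for all $p$. By
Lemma~\ref{lem:conv}, each $u^k$ is in $X^{m,p}_T$, and
$y_k(t)=\E\sup_{r\leq t}\|u^k(r)\|_{C^m}^p$ satisfies
\[
y_0\leq C,\qquad y_{k+1}(t)\leq C+C\int_0^ty_k(s)\,ds .
\]
Hence $y_k(t)\leq Ce^{Ct}$ for all $k$. By induction on $m$, the sequence $(u^k)$
is bounded in every $X^{m,p}_T$. It then converges in each of these spaces, by
the interpolation inequality $\|v\|_{C^m}^2\leq C\|v\|_\infty\|v\|_{C^{2m}}$. In
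particular, $a$ satisfies the truncated equation at each point $x$.

\paragraph{Positivity.} For $u\in\R^4$, let $u^\pm$ be the vectors of positive and
negative parts. If $u_i<0$, then \eqref{P} applies at $u^+$. Since
$|u-u^+|=|u^-|$, we get
\begin{equation}\label{negpart}
F_i(u)\geq-C|u^-|,\qquad|G_i^\alpha(u)|\leq C|u^-|\qquad\text{whenever }u_i<0 .
\end{equation}
The function $\phi(r)=(r^-)^3$ is convex, non-increasing and of class $C^2$. Apply
It\^o's formula to $\phi(a_i(x,t))$, integrate in $x$ and take the expectation.
The diffusion contributes $-\kappa_i\phi''(a_i)|\nabla a_i|^2\leq0$. By
\eqref{negpart},
\[
\phi'(a_i)F_i(a)+\frac12\phi''(a_i)\sum_\alpha|G_i^\alpha(a)|^2
\leq C|a^-|^3\leq C\sum_j\phi(a_j).
\]
So $y(t)=\E\sum_i\int_{\T^d}\phi(a_i(t))\,dx$ satisfies
$y(t)\leq C\int_0^ty(s)\,ds$, and vanishes. By continuity, almost surely,
$a_i\geq0$ everywhere.
\end{proof}

\begin{lemma}[Local uniqueness]\label{lem:unique}
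Let $b$ be a global weak solution, with initial datum $a_0$, either to \eqref{SS}
or to the truncated system of a level $n'\geq n$. Then, almost surely,
$b=a^{[n]}$ up to the time $\hat\tau_n$ defined in \eqref{hattau}.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:unique}]
Let $F$, $G^\alpha$ now denote the non-linearities of the system solved by $b$.
They agree with $f^n$, $\sigma^{\alpha,n}$ on $\{|u|\leq n\}$. For $u,v\in\R_+^4$
with $|u|\leq n$, we have
\begin{equation}\label{Lip}
|F(u)-F(v)|\leq C(1+|v|)|u-v|,\qquad|G^\alpha(u)-G^\alpha(v)|\leq C|u-v|.
\end{equation}
This follows from smoothness if $|v|\leq2n$, and from \eqref{G} otherwise, since
then $|u|\leq|v|\leq2|u-v|$. For $R>\|a_0\|_2$, set
\[
\rho=\hat\tau_n\wedge\inf\{t\geq0;\ \|b(t)\|_2\geq R\},\qquad
e(t)=\E\big[\mathbf{1}_{t\leq\rho}\|a^{[n]}(t)-b(t)\|_2^2\big].
\]
Up to time $\rho$, \eqref{Lip} gives
$\|F(a^{[n]})-F(b)\|_1\leq C(1+R)\|a^{[n]}-b\|_2$. Subtract the two Duhamel
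formulas. On the event $\{t\leq\rho\}$, the factor $\mathbf{1}_{s\leq\rho}$ can be
inserted in both integrals. We estimate the first integral by \eqref{heat} with
$(p,q)=(1,2)$ and the Cauchy-Schwarz inequality, and the second one by It\^o's
isometry and \eqref{Lip}. This gives
\[
e(t)\leq C_R\int_0^t(t-s)^{-1/2}e(s)\,ds,\qquad t\leq T .
\]
Iterating once, $e(t)\leq\pi C_R^2\int_0^te(s)\,ds$. Since $e$ is bounded on
$[0,T]$, it vanishes. Both processes are continuous in $L^2(\T^d)$, so letting
$R\to+\infty$ concludes the proof.
\end{proof}

\end{document}
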